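\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\aA}{\mathcal{A}}\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\fM}{\mathfrak{M}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dR}{\mathbf{R}}\newcommand{\dL}{\mathbf{L}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
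\newcommand{\sHom}{\mathcal{H}om}\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\tr}{tr}

\title[Stability conditions and contractions]
{Stability conditions and contractions of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a contraction of a smooth projective variety of any dimension
is given by S-equivalence of skyscraper sheaves, for a Bridgeland stability
condition whose relevant stable factors are supported in the fibres, if and
only if it has a relative tilting bundle. We deduce that Toda's description
of the minimal model program of a surface by wall-crossing extends to all
dimensions and to targets with rational singularities, when the fibres have
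dimension at most one. We also show that rational singularities are
necessary, and that the target is smooth if the moduli space is fine.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $X$ be a smooth projective surface. To each birational morphism
$X\to Y$ with $Y$ smooth, Toda \cite{Tod14} attaches an open set $U(Y)$ of
stability conditions on $D^b(X)$, on which the moduli space of stable
objects with the class of a point is $Y$. The sets $U(Y)$ and $U(Y')$ share
a wall if $Y'$ is the blow-up of $Y$ at a point. His aim was to view the
minimal model program as wall-crossing. In general that program involves
singular varieties and fibrations, so one is led to ask:
\begin{question}
Let $X$ be a smooth projective variety of any dimension. Which contractions
$X\to Y$ come from moduli spaces of point objects in $D^b(X)$?
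\end{question}
We give a complete answer for stability conditions that keep the skyscraper
sheaves semistable, and also for birational contractions with fibres of
dimension at most one. In both cases the objects involved are required to be
supported in the fibres.

\subsection{Bridgeland stability}
Let $\Stab(X)$ be the space of numerical stability conditions \cite{Bri07}
having the support property on the full numerical Grothendieck group
$N(X)$. Let $\Stab_1(X)$ be the submanifold where $Z(\oO_x)=-1$. For
$\sigma\in\Stab_1(X)$ we write $\fM^\sigma$ for the stack of semistable
objects of phase one and class $[\oO_x]$. If it is of finite type and has a
good moduli space \cite{Alp}, we denote that space by $M^\sigma$.

A \emph{contraction} is a morphism $f\colon X\to Y$ to a normal projective
variety with $f_*\oO_X=\oO_Y$.
\begin{defi}
Let $f$ be a contraction and $\sigma\in\Stab_1(X)$.

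(i) We say that $\sigma$ \emph{collapses} $f$ if every $\oO_x$ is semistable
of phase one, and its stable factors are supported in the fibre through $x$
and depend only on $f(x)$.

(ii) Let $f$ be birational. We say that $\sigma$ \emph{realizes} $f$ if
$M^\sigma$ exists, $\oO_x$ is stable of phase one for general $x$, the map
$f(x)\mapsto\oO_x$ extends to an isomorphism from $Y$ onto an irreducible
component of $M^\sigma$, and the objects lying over $y\in Y$ are supported
in $f^{-1}(y)$.
\end{defi}

\subsection{Main result}
A \emph{tilting bundle over $Y$} is a vector bundle $T$ on $X$ such that
$R^if_*\sEnd(T)=0$ for $i>0$, and $\dR f_*(T^\vee\otimes-)$ kills no non-zero
object of $\Dqc(X)$.
\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety and $f\colon X\to Y$ a contraction.
The following are equivalent:
\begin{itemize}
\item[(a)] some $\sigma\in\Stab_1(X)$ collapses $f$;
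\item[(b)] there is a tilting bundle on $X$ over $Y$.
\end{itemize}
When they hold, $\sigma$ can be chosen so that $M^\sigma$ exists and
$X\to M^\sigma$ is $f$ followed by a closed immersion. If $f$ is birational,
this $\sigma$ realizes $f$.
\end{thm}
Taking $Y$ to be a point, we see that $X$ has a tilting bundle exactly when
some stability condition makes all skyscraper sheaves S-equivalent.
\begin{exam}\label{exam}
Condition (b) holds in the following cases.

(i) The fibres have dimension at most one and $R^1f_*\oO_X=0$ \cite{VdB}.

(ii) $f$ is the blow-up of a smooth variety along a smooth centre of
codimension $c$. Take $T=\bigoplus_{j=0}^{c-1}\oO(-jE)$, with $E$ the
exceptional divisor.

(iii) $f$ is the Hilbert--Chow morphism of a smooth surface \cite{Hai,BKR}.

(iv) $f$ is a birational $K_X$-negative extremal contraction of a smooth
threefold (Remark~\ref{rmk:isolated}).

It fails if we blow up a point of a smooth threefold and then a smooth cubic
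in the exceptional plane. Indeed, the complexes supported on the big fibre
then have a Grothendieck group that is not finitely generated.
\end{exam}
In case (i), a neighbourhood of one stability condition contains all the
intermediate models.
\begin{thm}\label{thm:chamber}
Let $f\colon X\to Y$ be a birational contraction with fibres of dimension at
most one, where $X$ is smooth and $Y$ has rational singularities. For each
contraction $X\to Y'$ through which $f$ factors there is a connected
submanifold $U(Y')\subset\Stab_1(X)$ with the following properties.
\begin{itemize}
\item Every $\sigma\in U(Y')$ realizes $X\to Y'$.
\item If $Y'$ is smooth, then $U(Y')$ is open. For $\sigma\in U(Y')$, all
objects of $\fM^\sigma$ are stable and $M^\sigma\cong Y'$.
\item For $X\to Y''\to Y'$, the set $\overline U(Y'')\cap\overline U(Y')$
contains a point realizing $X\to Y'$. It has real codimension one if $Y'$
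and $Y''$ are smooth and $\rho(Y''/Y')=1$.
\end{itemize}
\end{thm}
Toda's theorem is about the case where $\dim X=2$ and all models are smooth.
Our setting differs from his in two ways. We treat the models over a fixed
$Y$, and we do not restrict to central charges of the form
$-\int e^{-i\omega}\mathrm{ch}$. For larger fibres we have:
\begin{thm}\label{thm:chain}
Let $X=X_1\to\cdots\to X_N=Y$ be birational contractions, with
$X_1,\dots,X_{N-1}$ smooth. Assume that each has a tilting bundle, and that
$\oO$ is a direct summand of it whenever the target is smooth. Then $X\to Y$
is realized by some $\sigma$. If $Y$ is smooth, there is a non-empty open
subset of $\Stab_1(X)$ on which all objects of $\fM^\sigma$ are stable and
$M^\sigma\cong Y$.
\end{thm}
By Example~\ref{exam}, this applies to every minimal model program of a
smooth threefold, up to and including its first singular model. The next
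theorem holds for arbitrary $\sigma$ and arbitrary fibres.
\begin{thm}\label{thm:nec}
If $\sigma$ realizes a birational contraction $X\to Y$ of a smooth
projective variety, then $Y$ has rational singularities. If all objects
lying over $Y$ are stable, then $Y$ is smooth.
\end{thm}
\begin{cor}\label{cor}
Let $f\colon X\to Y$ be a birational contraction of a smooth projective
variety, with fibres of dimension at most one.

(i) It is realized by some stability condition if and only if $Y$ has
rational singularities. It is realized with all objects over $Y$ stable if
and only if $Y$ is smooth.

(ii) Let $Y$ have rational singularities, and factor $f$ into contractions
$X=X_1\to\cdots\to X_N=Y$. There are a path $\sigma_t$ in $\Stab_1(X)$ and
numbers $t_0<\dots<t_N$ such that $\sigma_t$ realizes $X\to X_i$ for
$t_{i-1}<t<t_i$.
\end{cor}
Two things are not proved here. We do not know whether every birational
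morphism between smooth projective varieties is realized. We also do not
show that the stability conditions of Theorem~\ref{thm:chain} for the
various $X_i$ lie in one connected component.

\subsection{Technical ingredients}
For (b)$\Rightarrow$(a) we transport a stability condition from projective
space along $\dR f_*(T^\vee\otimes-)$. Polishchuk's inducing theorem
\cite{Pol} would need tensoring with $f_*\sEnd(T)$ never to lower phases,
and this fails in general. At large volume, however, phases drop only
slightly. We show that this gives an approximate slicing, and we correct it
by a tilt, in the spirit of Bridgeland's deformation theorem.

For (a)$\Rightarrow$(b), a representability theorem turns the stable factors
of the points of a fibre into a tilting bundle on an \'etale neighbourhood.
The main difficulty is to pass from these local bundles to a global one.
Here the central charge provides the positivity that is needed.

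\subsection{Relation to existing works}
Toda \cite{Tod13} treats the first extremal contraction of a surface, and
that of a threefold conditionally on a Bogomolov--Gieseker type conjecture.
Singular targets were studied for surfaces by Tramel--Xia \cite{TX} (one
rational curve), Chou \cite{Cho1} (ADE singularities) and Vilches
\cite{Vil1,Vil2} (ADE singularities and certain chains). Vilches also shows
that limits of Arcara--Bertram stability conditions cannot contract smooth
curves of positive genus. Chou \cite{Cho2} lifts stability conditions from
$Y$ to weak ones on $X$ for several classes of contractions. Relative moduli
constructions are given in \cite{Bri02,Kar}.

Our starting point is Li's construction on projective space \cite{Li}. It
was extended to projective schemes in \cite{LLL} and to twisted sheaves in
\cite{ZLi}. Our proof of the support property adapts an idea of Cheng
\cite{Che}. The use of kernels of general maps in Section~\ref{sec:tech} is
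inspired by de Jong's proof of Gabber's theorem on Brauer groups \cite{dJ}.
Theorem~\ref{thm:nec} combines Mukai's construction of differential forms
\cite{Muk} with the splitting argument of Kov\'acs \cite{Kov}.

\subsection{Plan of the paper}
Section~\ref{sec:back} collects known facts. The stability conditions are
built in Section~\ref{sec:constr}, and the theorems are proved in
Section~\ref{sec:proof}. Two statements used there are proved in
Section~\ref{sec:tech}.

\subsection{Notation and convention}
We work over $\CC$, and $X$ is smooth and projective of dimension $n$.
Tensor products of complexes are derived. We write $D^b_F(X)$ for the
bounded coherent complexes supported on $F$, and $\pd$ for projective
dimension.

\section{Background}\label{sec:back}
\subsection{Bridgeland stability conditions}
Let $(Z,\pP)$ be a stability condition. We write $\ph{}$%
\phantom{}$\phi^\pm(E)$ for the extremal Harder--Narasimhan phases of $E$ and
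$m(E)$ for its mass. Mass is subadditive in exact triangles
\cite[Proposition~3.3]{Ike}. If $Z$ takes values in $\mathbb Q[i]$, the heart
$\pP((\psi,\psi+1])$ is noetherian whenever $\tan\pi\psi\in\mathbb Q$
\cite[Proposition~5.0.1]{AP}. The next lemma is standard
(cf.\ \cite[\S9]{Bri08}).
\begin{lem}\label{lem:local}
Each $\sigma_0=(Z_0,\pP_0)\in\Stab_1(X)$ has a neighbourhood $\nN$ in
$\Stab_1(X)$, mapped homeomorphically onto a convex set of central charges,
with the following property. For $\sigma\in\nN$, an object of class
$[\oO_x]$ is $\sigma$-semistable (resp.\ stable) of phase one if and only if
it lies in $\pP_0(1)$, and $\Imm Z_\sigma\geq0$ (resp.\ $>0$) on its
non-zero proper subobjects in $\pP_0(1)$.
\end{lem}
\begin{proof}
Semistable objects of bounded mass have finitely many classes. So there is
$\eta>0$ such that every object of $\pP_0((1-\eta,1+\eta))$ with $|Z_0|\le2$
lies in $\pP_0(1)$. Let $\sigma$ be close to $\sigma_0$, and let $E$ of class
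$[\oO_x]$ be semistable of phase one for one of the two. The observation
applies to $E$, to its subobjects in $\pP_0(1)$, and to their
$\sigma$-stable factors. Hence their filtrations by $\sigma$-stable objects
are filtrations in $\pP_0(1)$, and the claim follows.
\end{proof}
\begin{lem}\label{lem:open}
Let $(Z,\pP)\in\Stab(X)$, and let $\eE$ be a perfect complex on $B\times X$
with $B$ quasi-projective. Then $\eE_b\in\pP((0,2))$ for all $b$ in a
neighbourhood of $\{b:\eE_b\in\pP(1)\}$.
\end{lem}
\begin{proof}
By resolution of singularities we may assume $B$ smooth. Take a nearby
stability condition $(Z',\pP')$ with rational central charge. The heart
$\pP'((1/4,5/4])$ is noetherian and contains $\pP(1)$. By
\cite[Proposition~3.3.2]{AP}, near a point with $\eE_b\in\pP(1)$ the complex
$\eE$ lies in the heart of the constant family of t-structures. Restriction
to points is right t-exact, so the nearby fibres lie in
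$\pP'(>1/4)\subset\pP(>0)$. The upper bound follows from the same argument
for $\eE^\vee$ and the dual stability condition.
\end{proof}

\subsection{Stability conditions on projective spaces}
\begin{thm}[Li]\label{thm:Li}
For all $r\geq1$ and $\delta>0$ there is $\tau=(Z,\pP)\in\Stab_1(\PP^r)$
such that $Z$ takes values in $\mathbb Q[i]$, skyscraper sheaves lie in
$\pP(1)$, and for all $F\neq0$
\[
|\phi^\pm(F(1))-\phi^\pm(F)|\le\delta,\qquad
|\log m(F(1))-\log m(F)|\le\delta.
\]
\end{thm}
We explain how to read this from \cite[\S\S5,6]{Li}; see also \cite{CF}. On
the $r$-th power of an elliptic curve there are stability conditions
$\sigma^{a,b}$, for $(a,b)\in\mathbb Q_{>0}\times\mathbb Q$, with central
charge $-\int e^{-(b+ia)H}\mathrm{ch}$ and with points stable of phase one.
They vary continuously with $b$. Tensoring with a line bundle of class $H$
adds $1$ to $b$, and $\sigma^{k^2a,k^2b}$ is induced from $\sigma^{a,b}$ by
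push-forward along multiplication by $k$. Each $\sigma^{a,b}$ induces a
stability condition on $\PP^r$, by pull-back along a finite map that takes
$\oO(1)$ to the class $2H$. Let $\tau$ be induced by $\sigma^{k^2,0}$, and
rescale. Inducing preserves $\phi^\pm$ and $m$. Hence the distance from
$\tau$ to $\tau\otimes\oO(1)$ in the metric of \cite[\S8]{Bri07} is at most
the distance from $\sigma^{1,0}$ to $\sigma^{1,2/k^2}$, which tends to zero.
\begin{lem}\label{lem:mass}
If $F\in D^b(\PP^r)$ has positive-dimensional support, then
$m(F)\geq\lfloor1/\delta\rfloor/(2e)^r$.
\end{lem}
\begin{proof}
Choose a point $p$ of the support that is not isolated in the support of any
cohomology sheaf. Let $x_1,\dots,x_r$ be linear forms cutting out $p$, put
$k=\lfloor1/\delta\rfloor$, and let $K$ be the Koszul complex of the $x_i^k$.
The mass of $F\otimes K$ is the total length of its cohomology sheaves, and
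the top one has length at least $k$. By subadditivity,
$m(F\otimes K)\le2^re^{rk\delta}m(F)$.
\end{proof}

\subsection{Perverse t-structures}\label{ss:per}
Let $T$ be a tilting bundle over $Y$ and $\Lambda=f_*\sEnd(T)$. The functor
$\dR f_*(T^\vee\otimes-)$ identifies $\Dqc(X)$ and $D^b(X)$ with the
corresponding derived categories of $\Lambda$-modules, and locally $\Lambda$
has finite global dimension \cite[Theorem~7.6]{HV}. Let $\Per(T)$ be the
heart corresponding to coherent modules, and $\Per_0(T)$ its subcategory of
objects of finite length. The latter contains all $\oO_x$.

Suppose that the fibres have dimension at most one and $R^1f_*\oO_X=0$. By
\cite[\S3]{VdB} there is an $f$-generated tilting bundle, with $\oO_X$ as a
summand, whose heart $\Per(X/Y)$ consists of the complexes $E$ such that
\[
H^i(E)=0\ (i\neq-1,0),\quad f_*H^{-1}(E)=0,\quad
H^0(E)\text{ is $f$-generated}.
\]
Locally over $Y$, the projective objects of this heart are the $f$-generated
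bundles $V$ with $R^1f_*V^\vee=0$.

\section{Construction of stability conditions}\label{sec:constr}
Let $T$ be a tilting bundle for a contraction $f\colon X\to Y$. Embed $Y$ in
$\PP=\PP^r$, let $\varrho\colon X\to\PP$ be the composite, and put
$\Psi=\dR\varrho_*(T^\vee\otimes-)$. We treat two cases together.
\begin{itemize}
\item[(I)] $\dD=D^b(X)$ and $T_\dD=T$.
\item[(II)] $Y$ is smooth, $\oO_X$ is a summand of $T$,
$\dD=\ker\dR f_*\subset D^b(X)$, and $T_\dD$ is the cone of
$\dL f^*\dR f_*T\to T$.
\end{itemize}
Let $\widehat\dD$ be the corresponding subcategory of $\Dqc(X)$. The functor
$\Psi\colon\widehat\dD\to\Dqc(\PP)$ commutes with sums and kills no non-zero
object, and $\Psi^{-1}D^b(\PP)=\dD$. Its left adjoint is
$\Psi^L=T_\dD\otimes\dL\varrho^*$, and $\Psi\Psi^L=\Psi(T_\dD)\otimes-$. The
complex $\Psi(T_\dD)$ is bounded and lies in degrees $\le0$. In case (II)
this holds because $\dR f_*T$ and $\dR f_*T^\vee$ are summands of $\Lambda$.
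\begin{prop}\label{prop:exist}
For each $C>0$ there is a numerical stability condition $(W,\qQ)$ on $\dD$,
with the support property on the image of $K(\dD)$ in $N(X)$, such that in
case (I):
\begin{itemize}
\item $\Per_0(T)\subset\qQ(1)$, and $-W(E)$ is the length of $\Psi E$ for
$E\in\Per_0(T)$;
\item every $E\in\qQ(1)$ with $|W(E)|\le C$ lies in $\Per_0(T)$.
\end{itemize}
\end{prop}
Put $\epsilon=1/12$. By the syzygy theorem, $\Psi(T_\dD)$ is an iterated
extension of finitely many objects $\oO(k)[j]$ with $j\geq0$. So we can
choose $\tau=(Z,\pP)$ in Theorem~\ref{thm:Li} such that
\begin{equation}\label{eq:drop}
\Psi\Psi^L\pP(>\phi)\subset\pP(>\phi-\epsilon)\quad\text{for all }\phi.
\end{equation}
By Lemma~\ref{lem:mass} we may also assume that objects of mass at most $2C$
have finite support. We set $W=Z\circ\Psi$. Its values lie in a lattice in
$\mathbb Q[i]$.

\subsection{A family of t-structures}
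Let $\dD(\le\phi)=\Psi^{-1}\pP(\le\phi)$, and let $\dD(>\phi)$ be its left
orthogonal in $\dD$.
\begin{lem}
These subcategories form a bounded t-structure on $\dD$, and
\[
\Psi^{-1}\pP(>\phi)\subset\dD(>\phi)\subset\Psi^{-1}\pP(>\phi-\epsilon).
\]
\end{lem}
\begin{proof}
A set of compact objects generates a t-structure \cite[Theorem~A.1]{AJS}.
Let $(\widehat\pP(>\phi),\widehat\pP(\le\phi))$ be the one on $\Dqc(\PP)$
generated by $\pP(>\phi)$. It extends the given t-structure, and its heart
is the ind-completion of $\pP((\phi,\phi+1])$ \cite[\S2]{AGH}.

Consider the t-structure on $\widehat\dD$ generated by $\Psi^L\pP(>\phi)$,
and let $A\to E\to B$ be the truncation triangle of $E\in\dD$. By adjunction
and \eqref{eq:drop},
\[
\Psi A\in\widehat\pP(>\phi-\epsilon),\qquad\Psi B\in\widehat\pP(\le\phi).
\]
Choose $\psi\in[\phi-1,\phi-\epsilon]$ such that $\pP((\psi,\psi+1])$ is
noetherian. For this t-structure, $\Psi A$ lies in degrees $\le0$ and
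$\Psi B$ in degrees $\geq0$. So $\Psi A$ and $\Psi E$ have the same
truncation in negative degrees, and $\hH^0(\Psi A)\subset\hH^0(\Psi E)$. A
noetherian abelian category is closed under subobjects in its
ind-completion. Hence $\Psi A\in D^b(\PP)$, and $A,B\in\dD$.

This gives the t-structure and the second inclusion. If
$\Psi E\in\pP(>\phi)$, then $\Psi B$ is an extension of $\Psi A[1]$ by
$\Psi E$. It therefore lies in $\pP(>\phi)\cap\pP(\le\phi)=0$. This gives the
first inclusion and boundedness.
\end{proof}
Write $\dD(a,b]=\dD(>a)\cap\dD(\le b)$, so that
$\Psi\dD(a,b]\subset\pP((a-\epsilon,b])$. Then $\hH=\dD(-1/2,1/2]$ is a
heart.

\subsection{Tilting of $\hH$}
Put $\vartheta=\Imm W$. Let $\tT\subset\hH$ consist of the objects whose
non-zero quotients all have $\vartheta>0$. Let $\fF\subset\hH$ consist of
those whose subobjects all have $\vartheta\le0$. Then
\begin{equation}\label{eq:TF}
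\dD(\epsilon,1/2]\subset\tT,\qquad\dD(-1/2,0]\subset\fF.
\end{equation}
Call $N\in\fF$ \emph{null} if $\vartheta(N)=0$. A null object has no non-zero
subobject in $\dD(\epsilon,1/2]$ and no non-zero quotient in
$\dD(-1/2,-\epsilon]$. So $\Psi N\in\pP((-2\epsilon,\epsilon])$, and $W(N)$
is a positive real number if $N\neq0$.
\begin{lem}
The pair $(\tT,\fF)$ is a torsion pair. With the tilted heart
$\aA=\langle\fF[1],\tT\rangle$, the function $W$ is a stability function
having the Harder--Narasimhan property.
\end{lem}
\begin{proof}
Clearly $\Hom(\tT,\fF)=0$. Let $A\subset E$ in $\hH$. With respect to
$\pP((0,1])$, the objects $\Psi A$, $\Psi E$ and $\Psi(E/A)$ lie in degrees
$0$ and $1$. Hence
\[
\vartheta(A)\le\Imm Z(\hH^0\Psi A)\le\Imm Z(\hH^0\Psi E).
\]
By discreteness, $\vartheta$ attains a maximum on the subobjects of $E$.

Let $A_1\supsetneq A_2\supsetneq\cdots$ be a chain of maximizers. The objects
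$A_j/A_{j+1}$ and $N_j=A_1/A_j$ are null, so $W(N_j)$ increases strictly. In
the heart $\pP((-3/4,1/4])$, the object $\Psi N_j$ is a quotient of
$\hH^0(\Psi A_1)$, because $\Psi A_j$ lies in degrees $\le0$. This bounds
$W(N_j)$, so the chain is finite. A minimal maximizer $A$ satisfies
$A\in\tT$ and $E/A\in\fF$, which proves the first claim.

On $\aA$ we have $\vartheta\geq0$, with equality only for the objects $N[1]$
with $N$ null. So $W$ is a stability function. By \eqref{eq:TF},
\begin{equation}\label{eq:A}
\dD(\epsilon,1]\subset\aA\subset\dD(0,1+\epsilon].
\end{equation}
If $N[1]\subset E$ in $\aA$ with $N$ null, then $\Psi N[1]$ is a subobject of
$\hH^0(\Psi E)$ in the heart $\pP((3/4,7/4])$. So $W(N)$ is bounded in terms
of $E$, and ascending chains of such subobjects terminate. Since $\vartheta$
is discrete, $\aA$ is noetherian. The Harder--Narasimhan property now
follows from \cite[Proposition~2.4]{Bri07}.
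\end{proof}
Let $\qQ$ be the slicing of $(W,\aA)$.
\begin{lem}\label{lem:thin}
We have $\Psi\qQ(\phi)\subset\pP([\phi-1/4,\phi+1/4])$. In particular
$m(\Psi E)\le\sqrt2\,|W(E)|$ for $E\in\qQ(\phi)$.
\end{lem}
\begin{proof}
Let $E\in\qQ(\phi)$ with $0<\phi\le1$. For $\epsilon\le\psi\le1$, consider
the truncation triangle $A\to E\to B$ with $A\in\dD(>\psi)$ and
$B\in\dD(\le\psi)$. By \eqref{eq:TF}, $A$ lies in degrees $\le0$ and $B$ in
degrees $\geq0$ for $\aA$. So the triangle is an exact sequence in $\aA$.

If $\phi+2\epsilon\le1$, take $\psi=\phi+2\epsilon$. Then
$\Psi A\in\pP((\phi+\epsilon,1+\epsilon])$, so $A=0$ by semistability. If
$\phi\geq2\epsilon$, take $\psi=\phi-\epsilon$. Then
$\Psi B\in\pP((-\epsilon,\phi-\epsilon])$, so $B=0$. Using \eqref{eq:A} in
the remaining cases, we get $E\in\dD(\phi-2\epsilon,\phi+3\epsilon]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}
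For $G\in D^b(X)$ put $\Psi_G=\dR\varrho_*(G^\vee\otimes-)$. Consider the
objects $G$ for which there is a constant $K_G$ with
$m(\Psi_GE)\le K_G\,m(\Psi E)$ for all $E\in\dD$. By subadditivity they form
a thick subcategory. By Theorem~\ref{thm:Li} it contains every
$T\otimes\varrho^*\oO(k)$, so it is all of $D^b(X)$. The support property of
$\tau$ bounds $|\chi(G,E)|=|\chi(\Psi_GE)|$ by a multiple of $m(\Psi_GE)$.
By Lemma~\ref{lem:thin}, $|\chi(G,E)|\le K'_G|W(E)|$ for all semistable $E$.
Letting $G$ run through a basis of $N(X)$ gives the support property.

If $E\in\Per_0(T)$, then $\Psi E\in\pP(1)$. So $E\in\aA$ by \eqref{eq:A}, and
$E$ has phase one. Conversely, let $E\in\qQ(1)$ with $|W(E)|\le C$. By
Lemma~\ref{lem:thin} and the choice of $\tau$, the complex $\Psi E$ has
finite support and phases in $[3/4,5/4]$. Hence it is a sheaf of finite
length. \qed

\section{Proofs of the theorems}\label{sec:proof}
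\subsection{Moduli spaces}\label{ss:moduli}
We prove (b)$\Rightarrow$(a) and the last assertions of
Theorem~\ref{thm:main}. Let $d$ be the rank of $T$. Apply
Proposition~\ref{prop:exist}, case (I), with $C=d$, and put
$\sigma=(W/d,\qQ)$. The objects of $\fM^\sigma$ are those of $\Per_0(T)$ with
class $[\oO_x]$. Their subobjects in $\qQ(1)$ are their subobjects in
$\Per_0(T)$.

Thus $\fM^\sigma$ is open and closed in the stack of $\Lambda$-modules of
length $d$ over $\oO_Y$. For $V\subset Y$ affine, the modules supported in
$V$ form the quotient by $\mathrm{GL}_d$ of the affine scheme of
$d$-dimensional representations of $\Lambda(V)$. So $M^\sigma$ exists, it is
affine over $\Sym^dY$, and its closed points are the S-equivalence classes.

The composite $X\to M^\sigma\to\Sym^dY$ is $f$ followed by the diagonal.
Since $f_*\oO_X=\oO_Y$ and $M^\sigma$ is affine over $\Sym^dY$, the first map
factors through a morphism $Y\to M^\sigma$. This is a closed immersion,
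because the diagonal $Y\to\Sym^dY$ is one in characteristic zero. The
composition factors of $\oO_x$ are supported in the fibre through $x$, so
$\sigma$ collapses $f$.

If $f$ is an isomorphism near $x$, then $\oO_x$ is a simple module. It is
then stable, and is the only object over its image in $M^\sigma$. Skyscraper
sheaves form an open substack. So for birational $f$ the image of $Y$
contains an open subset of $M^\sigma$, and $\sigma$ realizes $f$. \qed
\begin{rmk}
Suppose that $T$ is $f$-generated and has $\oO_X$ as a summand, as one may
assume in Example~\ref{exam}(i)--(iii). Then every non-zero subobject of
$\oO_x$ has $\chi=1$. So $d\chi(\oO_X,-)-\chi(T,-)$ is positive on non-zero
proper subobjects. By Lemma~\ref{lem:local}, adding a small multiple of this
function to $\Imm Z_\sigma$ makes all $\oO_x$ stable. Thus $\sigma$ lies in
the closure of the set of geometric stability conditions.
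\end{rmk}

\subsection{From stability conditions to tilting bundles}
We will use the following globalization result, which is proved in
Section~\ref{ss:glue}.
\begin{prop}\label{prop:glue}
Let $f\colon X\to Y$ be a contraction. Suppose given, for each closed point
$y$, the heart $\bB_y$ of a bounded t-structure on $D^b_{f^{-1}(y)}(X)$, such
that:
\begin{itemize}
\item $Y$ has an \'etale cover by affine schemes $U$, with tilting bundles
$T_U$ on $X_U=X\times_YU$, and the objects of $\Per_0(T_U)$ supported over
any point $u\mapsto y$ are those of $\bB_y$;
\item there is $v\in K(X)$ with $\chi(v,S)>0$ for all simple objects $S$ of
all $\bB_y$.
\end{itemize}
Then there is a tilting bundle on $X$ over $Y$.
\end{prop}
\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Let $(Z,\pP)$ collapse $f$. Fix $y$ and put $F=f^{-1}(y)$. Let
$S_1,\dots,S_l$ be the stable factors of $\oO_x$ for $x\in F$, and let
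$\bB_y\subset\pP(1)$ be their extension closure. It has finite length, and
it is the heart of a bounded t-structure on the thick subcategory generated
by the $S_i$.

\emph{Step 1. This thick subcategory is $D^b_F(X)$.}
Let $\eta$ be the generic point of a subvariety $Z'\subset F$, and let
$\kappa$ be an algebraic closure of $\CC(\eta)$. Choose a countable
algebraically closed field $k\subset\CC$ over which $X$, $Z'$ and the $S_i$
are defined. Choose $x\in Z'(\CC)$ generic over $k$. There is a
$k$-isomorphism $\CC\cong\kappa$ taking $x$ to the tautological
$\kappa$-point of $Z'$. So the structure sheaf of that point is an iterated
extension of the objects $S_i\otimes_\CC\kappa$.

Pushing forward to $X$, we find that the residue field of $\eta$ lies in the
localizing subcategory generated by the $S_i$. A sheaf supported on $F$ has
a finite injective resolution supported on $F$, whose terms are built from
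these residue fields. Hence all of $D^b_F(X)$ lies in that localizing
subcategory. By \cite[Theorem~2.1]{Nee96} it lies in the thick subcategory.
In particular, the objects of $D^b_F(X)$ have integral phases, and
$\bB_y=\pP(1)\cap D^b_F(X)$.

\emph{Step 2. A tilting bundle near $y$.}
Since $\bB_y$ is Hom-finite and of finite length, there is an exact faithful
$\CC$-linear functor $\Omega$ from $\bB_y$ to finite-dimensional vector
spaces \cite[Theorem~1.9.15]{EGNO}. Let $i_k\colon F_k\to X$ be the subscheme
defined by $\fm_y^k$. The functor $G\mapsto\Omega\hH^0_{\bB_y}(i_{k*}G)$ on
$D^b(F_k)$ is homological, and has finite total dimension on the shifts of
any object. On a projective scheme, such a functor is $\Hom(P_k,-)$ for a
perfect complex $P_k$ (\cite[\S7]{Rou}, \cite[Theorem~0.2]{Nee18}).

Testing on skyscraper sheaves shows that $P_k$ is a vector bundle. By
adjunction, $P_{k+1}|_{F_k}\cong P_k$. Choose $k$ such that all $S_i$ come
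from $D^b(F_k)$. By Grothendieck's existence theorem and Artin
approximation, there are an affine \'etale neighbourhood $(U,u)$ of $y$ and
a bundle $T$ on $X_U$ with $T|_{F_k}\cong P_k$. Then $\dR\Hom(T,S_i)$ is
non-zero and lies in degree zero. So $\dR\Hom(T,-)$ is t-exact on
$D^b_F(X)$, and faithful on $\bB_y$.

Let $R=\oO_{U,u}$, and let $K$ be the Koszul complex on generators of its
maximal ideal. We work over $R$. We have $\Hom(T\otimes K,S_i[j])=0$ for
$j<0$, so $T\otimes K$ lies in degrees $\le0$ for $\bB_y$. Hence so does
$\dR\Hom(T,T)\otimes K$, and $\Ext^{>0}(T,T)=0$ by Nakayama's lemma.

Next let $G\in D^b(X_R)$, with $\dR\Hom(T,G)$ in degrees $\le j$. Then
$G\otimes K$ lies in degrees $\le j$ for $\bB_y$. So the cohomology sheaves
of $G$ lie in degrees $\le j+c$, where $c$ depends only on the $S_i$. Taking
the cone of a suitable map $T^{\oplus a}[-j]\to G$ lowers $j$. By repeating
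this we get a triangle $G'\to G\to G''$, where $G'$ is built from $T$ and
$G''$ lies in arbitrarily negative degrees. As $X_R$ is regular, the map
$G\to G''$ is then zero, and $G$ is a summand of $G'$. Apply this to a
generator of $D^b(X)$ and shrink $U$. Then $T$ is a tilting bundle over $U$,
with heart $\bB_y$ over $u$.

\emph{Step 3. Nearby fibres.}
Let $\Lambda=\mathrm{End}(T)$. The quotient modules of the fibres
$\Lambda\otimes\CC(u')$ are parametrized by a scheme projective over $U$, and
they include all simple modules. Those over $u$ lie in $\pP(1)$. By
Lemma~\ref{lem:open}, after shrinking $U$ they all lie in $\pP((0,2))$. By
Step~1 they then lie in $\pP(1)$. So for each $u'\mapsto y'$, the heart
defined by $T$ over $u'$ is contained in $\bB_{y'}$, and hence equals it.

\emph{Step 4. Positivity.}
By the support property, the simple objects of all the $\bB_y$ have finitely
many numerical classes. The function $-\mathrm{Re}\,Z$ is positive on them.
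So is a nearby rational linear form, and a multiple of that form is
$\chi(v,-)$ for some $v\in K(X)$. Now Proposition~\ref{prop:glue} applies.
\end{proof}
\begin{rmk}\label{rmk:isolated}
Suppose that $f$ is an isomorphism outside one point $y$, and has a tilting
bundle over an affine neighbourhood of $y$. Then
Proposition~\ref{prop:glue} applies, with $v$ the class of any coherent
extension of that bundle. If $f$ is a $K_X$-negative extremal contraction of
a smooth threefold that contracts a divisor to a point, such a local bundle
exists by \cite{TU}; see also \cite{Tod13}. The other birational extremal
contractions are smooth blow-ups. This justifies Example~\ref{exam}(iv).
\end{rmk}

\subsection{Construction of $U(Y')$}
We now prove Theorem~\ref{thm:chamber}. Let $\sigma_0$ be the stability
condition of Section~\ref{ss:moduli} for the heart $\Per(X/Y)$, and let
$\nN$ be as in Lemma~\ref{lem:local}.

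The numerical class of $E\in\Per_0(X/Y)$ is determined by $\chi(E)$ and by
its one-cycle $\gamma(E)\in N_1(X/Y)$. So each $\sigma\in\nN$ determines a
class $\theta\in N^1(X/Y)_{\mathbb R}$ with
$\Imm Z_\sigma(E)=\theta\cdot\gamma(E)$. The map $\sigma\mapsto\theta$ is
affine linear and open, and sends $\sigma_0$ to $0$. An object of class
$[\oO_x]$ is $\sigma$-semistable of phase one exactly when it is
\emph{$\theta$-semistable}, meaning that it lies in $\Per_0(X/Y)$ and
$\theta\cdot\gamma(A)\geq0$ for all its subobjects $A$.

Let $X\xrightarrow{g}Y'\xrightarrow{h}Y$ be a factorization, and let
$A(Y'/Y)$ be the relative ample cone. Both maps have fibres of dimension at
most one. The support of $R^1g_*\oO_X$ is therefore finite over $Y$, and the
Leray spectral sequence gives $R^1g_*\oO_X=0$ and $R^1h_*\oO_{Y'}=0$.
\begin{lem}\label{lem:nef}
Let $\alpha\in A(Y'/Y)$. The $g^*\alpha$-semistable objects of class
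$[\oO_x]$ are the objects of $\Per_0(X/Y')$ of that class.
\end{lem}
\begin{proof}
Let $E$ be semistable. Since $H^{-1}(E)[1]$ is a subobject, the cycle of
$H^{-1}(E)$ is contracted by $g$. The cycle of $H^0(E)$ is the same. Now
$g_*H^{-1}(E)$ has finite length and no sections, so it is zero. As $H^0(E)$
is $f$-generated, it is $g$-generated. Hence $E\in\Per_0(X/Y')$.

Conversely, such an $E$ lies in $\Per_0(X/Y)$. A subobject $A$ has
$H^{-1}(A)\subset H^{-1}(E)$. So
$g^*\alpha\cdot\gamma(A)=g^*\alpha\cdot\gamma(H^0(A))\geq0$.
\end{proof}
Suppose now that $Y'$ is smooth. Following the idea of \cite{Tod14}, we add
a cone of exceptional classes. Let $C(g)$ be the set of finite sums
$D_0+D_1+\cdots$, where $D_j$ is an exceptional and anti-ample
$\mathbb R$-divisor for a contraction $g_j$ of $X$ onto a smooth variety over
$Y'$, and $g_0=g$. For $g=\mathrm{id}$ we put $C(g)=\{0\}$. This is a
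non-empty open convex cone in the span of the $g$-exceptional divisors. That
span is a complement to $g^*N^1(Y'/Y)_{\mathbb R}$.
\begin{lem}\label{lem:pull}
The functors $\dR g_*$ and $\dL g^*$ are exact between $\Per_0(X/Y)$ and
$\Per_0(Y'/Y)$. Let $D\in C(g)$, $F\in\Per_0(Y'/Y)$ and $A\subset\dL g^*F$.
Then $D\cdot\gamma(A)\geq0$, with equality only if $A=\dL g^*\dR g_*A$.
\end{lem}
\begin{proof}
By Section~\ref{ss:per}, $g^*$ preserves local projectives. So $\dR g_*$ is
t-exact and $\dL g^*$ is right t-exact. Let $K\in\Per_0(X/Y)$ be non-zero
with $\dR g_*K=0$. Then $H^0(K)$ is $f$-generated without sections, so it
vanishes. Hence $K=H[1]$ for a one-dimensional sheaf $H$ supported in fibres
of $g$. In particular $D_0\cdot\gamma(K)>0$.

The left adjoint $\dR g_*(-\otimes\omega_{X/Y'})$ of $\dL g^*$ takes $K$ to a
complex with finite support in degrees $\le0$. So
$\Hom(K[j],\dL g^*F)=0$ for $j>0$. The negative perverse cohomology of
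$\dL g^*F$ is killed by $\dR g_*$, and therefore it vanishes. Thus
$\dL g^*$ is exact.

It follows that $\dL g^*\dR g_*A\to A$ is injective. Its cokernel $K$ is
killed by $\dR g_*$, and $D_0\cdot\gamma(A)=D_0\cdot\gamma(K)$. This proves
the claim for $D_0$. The same argument for $g_j$ gives
$D_j\cdot\gamma(A)\geq0$.
\end{proof}
\begin{lem}\label{lem:smooth}
Let $\theta=g^*\alpha+D$ with $\alpha\in A(Y'/Y)$ and $D\in C(g)$. The
$\theta$-semistable objects of class $[\oO_x]$ are the $\dL g^*\oO_y$ for
$y\in Y'$, and they are stable.
\end{lem}
\begin{proof}
We have $\theta\cdot\gamma(A)=\alpha\cdot\gamma(\dR g_*A)+D\cdot\gamma(A)$.
For $A\subset\dL g^*\oO_y$ both terms are non-negative, since $\dR g_*A$ is a
sheaf. If both vanish, then $\dR g_*A$ is $0$ or $\oO_y$, and $A$ is its
pull-back. So $\dL g^*\oO_y$ is stable.

Let $E$ be semistable, and put $F=\dR g_*E$. For $F'\subset F$, let $K$ and
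$I$ be the kernel and image of $\dL g^*F'\to E$. Then $\dR g_*K=0$, and
\[
0\le\theta\cdot\gamma(I)=\alpha\cdot\gamma(F')-D\cdot\gamma(K).
\]
By Lemma~\ref{lem:pull}, $F$ is $\alpha$-semistable. By Lemma~\ref{lem:nef}
for the identity of $Y'$, it is a skyscraper sheaf. Taking $F'=F$ gives
$K=0$. So $\dL g^*F\to E$ is an injection between objects of the same class,
and hence an isomorphism.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:chamber}]
Let $A^\dagger(Y')$ be $g^*A(Y'/Y)+C(g)$ if $Y'$ is smooth, and $g^*A(Y'/Y)$
otherwise. Define
\[
U(Y')=\{\sigma\in\nN:\theta\in A^\dagger(Y')\}.
\]
This is a non-empty convex set, open in an affine subspace. It is open in
$\nN$ if $Y'$ is smooth. When $\theta\in g^*A(Y'/Y)$, Lemma~\ref{lem:nef}
identifies $\fM^\sigma$ with the stack of Section~\ref{ss:moduli} for $g$.
So $\sigma$ realizes $g$. When $Y'$ is smooth and $\sigma\in U(Y')$,
Lemma~\ref{lem:smooth} and the full faithfulness of $\dL g^*$ give
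$\fM^\sigma\cong Y'\times B\mathbb G_m$.

Let $g$ factor through $g'\colon X\to Y''$. The cone $g^*A(Y'/Y)$ lies in the
closures of both $A^\dagger(Y')$ and $A^\dagger(Y'')$. If $Y'$ and $Y''$ are
smooth, the same holds for $g^*A(Y'/Y)+C(g')$, because
$C(g')\subset\overline{C(g)}$. This last cone has codimension $\rho(Y''/Y')$.
Finally, for $Y'\neq Y''$ the two open convex sets are disjoint, so their
closures meet in codimension at least one.
\end{proof}

\subsection{Chains of contractions}
Theorem~\ref{thm:chain} follows by induction from the next proposition. If
$Y$ is singular, start with Theorem~\ref{thm:main} for $X_{N-1}\to Y$. If $Y$
is smooth, start with Theorem~\ref{thm:main} for the identity of $Y$ and
$T=\oO_Y$. The open set is then provided by Lemma~\ref{lem:local}.
\begin{prop}
Let $f\colon X\to Y$ be a birational contraction with $Y$ smooth, having a
tilting bundle with $\oO_X$ as a summand. For each $\sigma'\in\Stab_1(Y)$
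there is $\sigma\in\Stab_1(X)$ such that $\dL f^*$ induces an isomorphism
$\fM^{\sigma'}\cong\fM^\sigma$ preserving stable objects.
\end{prop}
\begin{proof}
We glue as in \cite{CP}. Let $\pP'$ be the slicing of $\sigma'$, and let
$\qQ$ be the slicing on $\dD=\ker\dR f_*$ given by
Proposition~\ref{prop:exist}, case (II). A bounded heart in an admissible
subcategory has bounded cohomological amplitude, as one sees by pairing with
a generator and using Serre duality. So after an even shift of $\qQ$ we have
\[
\Hom(\qQ(\phi),\dL f^*\pP'(\phi')[j])=0\quad\text{for }\phi\geq\phi',\ j\le1.
\]
There are no morphisms in any degree from $\dL f^*D^b(Y)$ to $\dD$.

Put $\pP(\phi)=\dL f^*\pP'(\phi)\oplus\qQ(\phi)$. Every $E$ fits into a
triangle $\dL f^*\dR f_*E\to E\to E'$ with $E'\in\dD$. Refine it by the two
Harder--Narasimhan filtrations. By the vanishing above, adjacent factors
that are out of order can be exchanged. So $\pP$ is a slicing. Since
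$N(X)=N(Y)\oplus N(\dD)$, the sum of the two central charges satisfies the
support property. A semistable object of class $[\oO_x]$ has a numerically
trivial summand in $\dD$, and this summand must be zero.
\end{proof}

\subsection{Singularities of the moduli space}
We will use the following lemma, which is proved in Section~\ref{ss:forms}.
\begin{lem}\label{lem:forms}
Let $Y$ be a variety of dimension $n$ with rational singularities. If the
natural map $\Omega_Y^n\to\omega_Y$ is surjective, then $Y$ is smooth.
\end{lem}
\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\mathfrak N=\fM^\sigma\times_{M^\sigma}Y$. The map $\mathfrak N\to Y$ is
a good moduli space, so the derived push-forward of $\oO_{\mathfrak N}$ is
$\oO_Y$. The universal complex $\eE$ on $\mathfrak N\times X$ is perfect, and
is supported over the graph $\Gamma\subset Y\times X$ of $f$. A stable object
is alone in its S-equivalence class. So over a dense open set $V_0\subset Y$
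the stack is $V_0\times B\mathbb G_m$, and $\eE$ is $\oO_\Gamma$ twisted by a
character.

Let $a\colon\eE\to\eE\otimes\Omega_X[1]$ be the Atiyah class in the direction
of $X$. Taking the trace with supports, we obtain
\[
\tr(a^n)\in H^n_\Gamma(Y\times X,p_X^*\omega_X).
\]
Over $V_0$ the Koszul resolution shows that this class is $\pm n!$ times the
fundamental class of $\Gamma$. Cup product with it, followed by integration
over $X$, gives a morphism $\dR f_*\oO_X\to\oO_Y$ in the derived category of
sheaves of $\CC$-vector spaces. Its composite with $\oO_Y\to\dR f_*\oO_X$ is
multiplication by $\pm n!$ on $V_0$, and hence on $Y$.

Therefore $H^i_y(\oO_Y)\to H^i_{f^{-1}(y)}(\oO_X)$ is injective for all $y$
and $i$. The target is dual to the completed stalk of $R^{n-i}f_*\omega_X$,
which vanishes for $i<n$ by the Grauert--Riemenschneider theorem. So $Y$ is
Cohen--Macaulay. The case $i=n$ gives $f_*\omega_X=\omega_Y$. Hence $Y$ has
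rational singularities \cite[Lemma~5.12]{KM}.

Suppose that all objects over $Y$ are stable. Then $\mathfrak N\to Y$ is a
$\mathbb G_m$-gerbe. Since $\chi(\oO_x)=1$, twisting by the inverse of the
determinant of cohomology makes $\eE$ descend to $Y\times X$. Let
$b\colon\eE\to\eE\otimes\Omega_Y[1]$ be its Atiyah class in the direction of
$Y$. Let $V\subset Y$ be affine, and take
$\eta\in H^0(V,\omega_Y)=H^0(f^{-1}V,\omega_X)$. Since $\eE$ is supported on
$\Gamma$, the form $\eta$ defines a morphism $\eE\to\eE\otimes\omega_X$ on
$V\times X$. Integrating $\tr(\eta\circ b^n)$ over $X$ gives a section of
$\Omega_V^n$, which equals $\pm n!\,\eta$ over $V_0$. Now apply
Lemma~\ref{lem:forms}.
\end{proof}
Corollary~\ref{cor}(i) follows from Theorems~\ref{thm:chamber}
and~\ref{thm:nec}. For (ii), choose points in the sets $U(X_i)$ and in the
sets $\overline U(X_i)\cap\overline U(X_{i+1})\cap\nN$, and join them in
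order by line segments.

\section{Some technical results}\label{sec:tech}
\subsection{Proof of Proposition~\ref{prop:glue}}\label{ss:glue}
We may assume that the cover is finite. A complex $E$ lies in degrees $\le0$
for $\Per(T_U)$ if and only if $\Hom(E,S[j])=0$ for all $j<0$ and all simple
objects $S$ of the relevant $\bB_y$. So the local t-structures agree on
overlaps. By \'etale descent of truncation triangles, they glue to a
t-structure on $D^b(X)$. Let $\Per$ be its heart. It is preserved by the
twists $E(k)=E\otimes f^*\oO_Y(k)$, where $\oO_Y(1)$ is ample.

For $E,E'\in\Per$, the coherent sheaf
$\sHom(E,E')=R^0f_*(E^\vee\otimes E')$ has global sections $\Hom(E,E')$. The
completion $\widehat E$ at a point $y$ is a finitely generated module over a
finite $\widehat\oO_{Y,y}$-algebra. Such modules satisfy the Krull--Schmidt
theorem and have projective covers. We write $\mathrm{syz}$ for the kernel
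of the projective cover. Let $\pd E$ be the maximum of $\pd\widehat E$ over
all $y$. It is finite.

Call $M\in\Per$ a \emph{local generator} if, at every $y$, each
indecomposable projective is a summand of $\widehat M$. A local generator
with $\pd M=0$ is a tilting bundle over $Y$. So it suffices to find a local
generator, and then to lower its projective dimension.

\emph{Step 1. A local generator exists.}
Let $j\colon X_U\to X$ be the projection. The diagonal is open and closed in
$X_U\times_XX_U$, so $T_U$ is a summand of $j^*j_*T_U$. It is therefore a
summand of $j^*M_U$ for some coherent subsheaf $M_U\subset j_*T_U$. The
zeroth perverse cohomology of $\bigoplus_UM_U$ is a local generator.

From now on, $M$ is a local generator with $\pd M\le a$, where $a\geq1$. At
each $y$, let $T_v$ be the projective module in which the cover of each
simple $S$ has multiplicity $\chi(v,S)$. Its class in the Grothendieck group
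is that of $v$.

\emph{Step 2. There are $P,Q\in\Per$ with $\pd\le a$ such that
$\widehat P\cong\widehat Q\oplus T_v$ at every $y$.}
Let $V\in\Per$. The maps that locally factor through a projective form a
coherent subsheaf of $\sHom(M,V)$. Generators of a twist of this subsheaf
give a map $M(-k)^{\oplus l}\to V$, which is surjective because $M$ is a
local generator. Let $K$ be its kernel. Then $\pd K\le\max(a,\pd V-1)$.

At $y$, the map factors through the projective cover $T_0\to\widehat V$. The
induced map $\widehat M^{\oplus l}\to T_0$ is surjective, so it splits. Hence
\[
[\widehat M^{\oplus l}]-[\widehat K]=[T_0]-[\mathrm{syz}\,\widehat V]
\]
in the split Grothendieck group. The right side defines an additive operator
$\varpi$ on that group. It fixes projectives and preserves the class in the
ordinary Grothendieck group. A bounded number of iterations takes any module
to a combination of projectives.

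We have shown that $\varpi$ can be carried out globally on formal
differences of objects of $\Per$. Write $v$ as such a difference and iterate.
We arrive at $P,Q$ with $\pd\le a$ and
$[\widehat P]-[\widehat Q]=[T_v]$ at every $y$. The Krull--Schmidt theorem
gives the claim.

\emph{Step 3. There is a local generator with $\pd\le a-1$.}
Let $c=\dim Y$. Let $h$ be an upper bound for $\dim\Hom(Q,S)$, as $S$ runs
over the simple objects of all $\bB_y$. Fix $N>ch+c$. Choose $k$ so large
that $\sHom(P,Q)(k)$ is globally generated, and put
\[
H=\Hom(P(-k)^{\oplus N},Q^{\oplus(N+c)}).
\]
Call $(\varphi,y)\in H\times Y$ \emph{good} if $\widehat\varphi$ is
surjective, and its kernel has $\pd\le a-1$ and contains every
indecomposable projective as a summand.

The good locus is constructible. Indeed, on a chart $U$ with algebra
$\Lambda$, these conditions express the vanishing of finitely many coherent
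sheaves. They are the cokernel, the sheaves $\Ext^{\geq a}(\ker,\Lambda)$,
and the quotient of $\Lambda$ by the trace ideal of the kernel. Their
formation commutes with base change on the strata of a stratification of $H$.

Fix $y$, and write
\[
\widehat\varphi=(\varphi_1,\varphi_2)\colon
\widehat Q^{\oplus N}\oplus T_v^{\oplus N}\to\widehat Q^{\oplus(N+c)}.
\]
As $\varphi$ varies in $H$, the reductions of $\varphi_1$ and $\varphi_2$
modulo $\fm_y$ are arbitrary. If an indecomposable module occurs $q$ times in
$\widehat Q$, then $\varphi_1$ induces on it, modulo the radical, a linear
map $\CC^{Nq}\to\CC^{(N+c)q}$. The map $\varphi_1$ is split injective when
all these are injective, and this fails in codimension at least $c+1$.

Suppose that $\varphi_1$ is split injective. Its cokernel is
$\widehat Q^{\oplus c}$, and $\varphi_2$ induces a map
$\bar\varphi_2\colon T_v^{\oplus N}\to\widehat Q^{\oplus c}$. On the
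$S$-isotypic parts of the tops, this is an arbitrary linear map from a space
of dimension $N\chi(v,S)\geq N$ to one of dimension at most $ch$. So
$\bar\varphi_2$ fails to be surjective in codimension at least $N-ch+1>c$.

When both conditions hold, $\widehat\varphi$ is surjective, and its kernel
is $\ker\bar\varphi_2$. This is the direct sum of
$\mathrm{syz}\,\widehat Q^{\oplus c}$ and a projective module, in which every
indecomposable projective occurs at least $N-ch>0$ times. So $(\varphi,y)$ is
good.

Thus the bad locus has codimension greater than $\dim Y$ in each
$H\times\{y\}$, and it does not dominate $H$. For a general $\varphi$, the
kernel of $\varphi$ is a local generator with $\pd\le a-1$. \qed

\subsection{Proof of Lemma~\ref{lem:forms}}\label{ss:forms}
Let $(R,\fm)$ be the local ring of $Y$ at a closed point. Let
$\mu\colon\widetilde Y\to\operatorname{Spec}R$ be a log resolution of $\fm$,
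with $\fm\oO_{\widetilde Y}=\oO(-E)$. The closed fibre has dimension at most
$n-1$, so general $x_1,\dots,x_n\in\fm$ generate $\oO(-E)$. As in the proof
of Skoda's theorem \cite[\S9.6]{Laz}, consider the exact Koszul complex
\[
0\to\omega_{\widetilde Y}\to\cdots\to
\omega_{\widetilde Y}(-(n-1)E)^{\oplus n}\to\omega_{\widetilde Y}(-nE)\to0.
\]
Since $-E$ is $\mu$-nef, its terms have no higher direct images. Hence
\[
\mu_*\omega_{\widetilde Y}(-nE)\subset(x_1,\dots,x_n)\,\omega_R.
\]
For $g\in\fm$, the form $dg$ is a section of
$\Omega^1_{\widetilde Y}(\log E_{\mathrm{red}})(-E)$. So for
$g_0,\dots,g_n\in\fm$, the form $g_0\,dg_1\wedge\dots\wedge dg_n$ is a
section of
\[
\omega_{\widetilde Y}(E_{\mathrm{red}}-(n+1)E)\subset\omega_{\widetilde Y}(-nE).
\]
By hypothesis, these forms generate $\fm\,\omega_R$. Thus $\fm$ annihilates
$\omega_R/(x_1,\dots,x_n)\omega_R$. Since $R$ is Cohen--Macaulay, this is the
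dualizing module of the Artinian ring $R/(x_1,\dots,x_n)$, so it is faithful
over that ring. Hence $\fm=(x_1,\dots,x_n)$, and $R$ is regular. \qed

\begin{thebibliography}{EGNO}
\bibitem[AP]{AP} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. 590 (2006).
\bibitem[AJS]{AJS} L.~Alonso, A.~Jerem\'ias and M.~J.~Souto, \emph{Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[Alp]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{K-theoretic obstructions to bounded t-structures}, Invent. Math. 216 (2019).
\bibitem[Bri02]{Bri02} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002).
\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
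\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem[Che]{Che} Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.
\bibitem[CF]{CF} Y.~Cheng and S.~Feyzbakhsh, \emph{Stability conditions on threefolds}, arXiv:2607.04788.
\bibitem[Cho1]{Cho1} T.-Y.~Chou, \emph{Stability condition on a singular surface and its resolution}, arXiv:2411.19768.
\bibitem[Cho2]{Cho2} T.-Y.~Chou, \emph{Stability manifolds and resolutions of singularities}, arXiv:2611.21297.
\bibitem[CP]{CP} J.~Collins and A.~Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. 14 (2010).
\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{A result of Gabber}, preprint.
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.
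\bibitem[Hai]{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
\bibitem[HV]{HV} L.~Hille and M.~Van den Bergh, \emph{Fourier--Mukai transforms}, in Handbook of tilting theory, Cambridge Univ. Press, 2007.
\bibitem[Ike]{Ike} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).
\bibitem[Kar]{Kar} J.~Karmazyn, \emph{Quiver GIT for varieties with tilting bundles}, arXiv:1407.5005.
\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[Kov]{Kov} S.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. 102 (2000).
\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[Li]{Li} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.
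\bibitem[LLL+]{LLL} C.~Li, Zhiyu Liu, Ziqi Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.
\bibitem[ZLi]{ZLi} Z.~Li, \emph{Stability conditions on twisted derived categories I: existence and full numerical support}, arXiv:2611.16953.
\bibitem[Muk]{Muk} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem[Nee96]{Nee96} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996).
\bibitem[Nee18]{Nee18} A.~Neeman, \emph{The category $[\mathcal T^c]^{\mathrm{op}}$ as functors on $\mathcal T^b_c$}, arXiv:1806.05777.
\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).
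\bibitem[Rou]{Rou} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).
\bibitem[Tod13]{Tod13} Y.~Toda, \emph{Stability conditions and extremal contractions}, Math. Ann. 357 (2013).
\bibitem[Tod14]{Tod14} Y.~Toda, \emph{Stability conditions and birational geometry of projective surfaces}, Compos. Math. 150 (2014).
\bibitem[TU]{TU} Y.~Toda and H.~Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. 223 (2010).
\bibitem[TX]{TX} R.~Tramel and B.~Xia, \emph{Bridgeland stability conditions on surfaces with curves of negative self-intersection}, arXiv:1702.06252.
\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
\bibitem[Vil1]{Vil1} N.~Vilches, \emph{Stability conditions on surfaces and contractions of curves}, arXiv:2508.07019.
\bibitem[Vil2]{Vil2} N.~Vilches, \emph{Some examples of moduli spaces on surfaces via wall-crossing}, arXiv:2509.10269.
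\end{thebibliography}
\end{document}
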